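\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{noitemsep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim:}}{\hfill$\lrcorner$\medskip}
\newcommand{\Oh}{\mathcal O}
\newcommand{\EP}{Erd\H{o}s--P\'osa}
\newcommand{\fr}{\mathsf F}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BIG}{\mathsf{BIG}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sJ}{\mathsf J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
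\newcommand{\cB}{\mathcal B}

\title{An optimal induced \EP{} function for long holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many closed neighborhoods are needed to hit all long induced cycles in a graph with few pairwise anti-adjacent ones. For all $k\ge1$ and $t\ge3$, every graph $G$ has
\begin{itemize}
\item $k$ pairwise anti-adjacent induced cycles of length at least $t$, or
\item a set $X$ of $\Oh(tk+k\log k)$ vertices such that $G-N[X]$ has no induced cycle of length at least $t$.
\end{itemize}
One of the two can be found in time $|V(G)|^{\Oh(t)}$. This improves the bound $\Oh(tk\log k)$ of Czy\.zewska, Masa\v r\'ik, Pilipczuk, Reinald, and Rz\k a\.zewski and matches their lower bound. It also confirms a conjecture of Ahn, Gollin, Huynh, and Kwon on induced packings of long cycles.

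Our main tool also gives the two-path case of the induced Menger conjecture: if there are no two anti-adjacent $A$--$B$ paths, then a constant number of closed neighborhoods meet all $A$--$B$ paths.
\end{abstract}

\tableofcontents

\section{Introduction}

A large packing of objects in a graph prevents us from hitting all of them cheaply, and one often asks whether it is the only such obstruction. For cycles, Erd\H{o}s and P\'osa~\cite{EP} proved that it is: a graph without $k$ disjoint cycles has $\Oh(k\log k)$ vertices meeting all cycles, and this bound is tight. For cycles of length at least $t$, the bound $\Oh(tk^2)$ of Birmel\'e, Bondy, and Reed~\cite{BBR} was lowered to $\Oh(tk\log k)$ by Fiorini and Herinckx~\cite{FH}. Mousset, Noever, \v Skori\'c, and Weissenberger~\cite{MNSW} then reached the optimal $\Oh(tk+k\log k)$.

In the \emph{induced} version of the problem, the packed objects have to be \emph{anti-adjacent}, that is, disjoint and with no edges between them. In return, we may hit with closed neighborhoods instead of single vertices. Ahn, Gollin, Huynh, and Kwon~\cite{AGHK} obtained the bound $\Oh(tk\log k)$ for long cycles in this setting and conjectured that $\Oh(tk+k\log k)$ suffices. Their cycles need not be induced. Induced cycles, which we call \emph{holes}, were handled recently.

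\begin{theorem}[Czy\.zewska, Masa\v r\'ik, Pilipczuk, Reinald, Rz\k a\.zewski~\cite{CMPRR}]\label{thm:old}
Every graph $G$ has $k$ pairwise anti-adjacent holes of length at least $t$, or a set $X$ of $\Oh(tk\log k)$ vertices such that $G-N[X]$ has no hole of length at least $t$.
\end{theorem}

The same paper proves this bound for long thetas. It also notes that subdividing the examples of~\cite{MNSW} gives a lower bound of $\Omega(tk+k\log k)$, and asks to close the gap.

Other recent work goes in different directions. Chudnovsky et al.~\cite{CDJ} pack long cycles at large pairwise distance, again with $\Oh(tk\log k)$ balls. Albrechtsen, Bonamy, Bourneuf, and Davies~\cite{ABBD} hit long holes with $\Oh(k\log k)$ balls, but of radius $\Oh(t)$. Ahn and Kwon~\cite{AK} give a polynomial bound for long cycles through prescribed vertices, and Chudnovsky, Reinald, and Thomass\'e~\cite{CRT} consider planar minors. To our knowledge, the following question has remained open: \emph{do $\Oh(tk+k\log k)$ neighborhoods suffice?}

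\paragraph{Optimal induced \EP{} for long holes.}
Our main result is that they do.

\begin{theorem}\label{thm:main}
Given a graph $G$ and an integer $t\ge3$, one can compute in time $|V(G)|^{\Oh(t)}$ an integer $k\ge 0$ together with
\begin{itemize}
\item $k$ pairwise anti-adjacent holes of length at least $t$, and
\item a set $X$ of $\Oh(tk+k\log k)$ vertices such that $G-N[X]$ has no hole of length at least $t$.
\end{itemize}
\end{theorem}

The hidden constants are absolute, and we make no attempt to keep them small. By the lower bound above, the order of $|X|$ is optimal in both parameters. The conjecture of~\cite{AGHK} follows easily.

\begin{corollary}\label{cor:cycles}
Every graph $G$ has $k$ pairwise anti-adjacent cycles of length at least $t$, or a set $X$ of $\Oh(tk+k\log k)$ vertices such that $G-N[X]$ has no cycle, induced or not, of length at least $t$.
\end{corollary}

\paragraph{Two anti-adjacent paths.}
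The induced Menger conjecture (see~\cite{HJ}) predicts that a graph without $k$ pairwise anti-adjacent $A$--$B$ paths has $f(k)$ closed neighborhoods that meet all $A$--$B$ paths. For $k=2$, it is known that one ball of constant radius meets all these paths~\cite{AHJKW,GP}. Such a ball need not be dominated by few vertices, and for Theorem~\ref{thm:main} we need radius one. We prove a local statement of this kind (Proposition~\ref{prop:robust}), which implies the following.

\begin{theorem}\label{thm:menger}
For every graph $G$ and $A,B\subseteq V(G)$, there are two anti-adjacent $A$--$B$ paths or a set $X$ of at most $10^5$ vertices such that $N[X]$ meets every $A$--$B$ path.
\end{theorem}

\paragraph{Dominated balanced separators.}
A \emph{balanced separator} of a vertex-weighted graph is a set whose deletion leaves only components of at most half of the total weight. Theorem~\ref{thm:main} also improves the corresponding $\Oh(tk\log k)$ bound of~\cite{CMPRR}.

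\begin{corollary}\label{cor:sep}
Every vertex-weighted $kC_t$-induced-minor-free graph has a balanced separator $N[X]$ with $|X|=\Oh(tk+k\log k)$.
\end{corollary}

\paragraph{Outline.}
Following Simonovits~\cite{Sim}, we grow a subcubic subgraph, the \emph{frame}, by adding ears. From~\cite{CMPRR} we take the use of shortest ears, the \emph{guards} whose neighborhoods later ears must avoid, and the recursion with a convex potential. From~\cite{MNSW} we take the idea of first discarding cycles of intermediate length and then paying only a constant per ear.

The proof in~\cite{CMPRR} spends $\Theta(t)$ guards on each of $\Oh(k\log k)$ ears. Our frames (Section~\ref{sec:frames}) spend $\Oh(1)$, so short paths can jump over the guards. Two new tools deal with this. First, $\Oh(1)$ extra guards suffice to put, on any cycle of the frame, a vertex that lies on no short cycle (Sections~\ref{sec:robust} and~\ref{sec:seal}). Second, a region containing long holes can be split, cleared, or detached from the frame with $\Oh(t)$ neighborhoods, unless $t$ more ears can be added (Section~\ref{sec:detach}). Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the other results in Section~\ref{sec:cons}.

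\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
Graphs are finite and simple, and logarithms are binary. Triangles count as holes. Two vertex sets \emph{touch} if they are not anti-adjacent. We identify subgraphs with their vertex sets when convenient. The \emph{$F$-distance} is the distance in a subgraph $F$. The \emph{cycle rank} of a graph is the least number of edges whose deletion leaves a forest.

\paragraph{Ears and contacts.}
An \emph{ear} of a subgraph $F$ is a path of length at least $2$ with both ends in $F$ and all inner vertices outside $F$, such that only the first and the last inner vertex have neighbors in $F$. Its \emph{span} is the $F$-distance between its ends. A \emph{contact} of a walk with $F$ is a vertex of the walk in $N[F]$. For $w\in N[F]$ we fix a vertex $\pi(w)\in N[w]\cap V(F)$, with $\pi(w)=w$ if $w\in V(F)$. The following is immediate, for any choice of $\pi$.

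\begin{observation}\label{obs:contact}
If $w,w'$ are consecutive contacts of a walk and are $d$ steps apart, then $\pi(w)$ and $\pi(w')$ are equal, adjacent, or the ends of an ear of length at most $d+2$.
\end{observation}

The next lemma is a standard fact about blob graphs; compare~\cite{GLPPR}.

\begin{lemma}\label{lem:ring}
Let $S_0,\dots,S_m$, with $m\ge3$, be connected sets such that two of them touch exactly when they are cyclically consecutive. Then their union contains a hole of length at least $m+1$.
\end{lemma}
\begin{proof}
Let $A=S_2\cup\dots\cup S_{m-1}$. For $i\in\{1,m\}$ take a shortest path $P_i$ in $S_i$ from $N[A]$ to $N[S_0]$. It avoids $A\cup S_0$, only its first vertex has a neighbor in $A$, and only its last vertex has a neighbor in $S_0$. Join the first vertices by a shortest path through $A$, and the last vertices by a shortest path through $S_0$. The result is a hole, and it has at least $m-2$ vertices in $A$.
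\end{proof}

\begin{theorem}[Simonovits~\cite{Sim}]\label{thm:sim}
There is a function $f(k)=\Oh(k\log k)$ such that every graph with all degrees $2$ or $3$ and with at least $f(k)$ vertices of degree $3$ has $k$ disjoint cycles. They can be found in polynomial time.
\end{theorem}

\section{Frames}\label{sec:frames}

\subsection{Definitions}

Fix $t\ge3$ and put
\[ c=10^6,\qquad \tau=c^2t,\qquad D=c^2\tau,\qquad L=cD. \]
A hole is \emph{long} if its length is at least $t$, and \emph{medium} if its length is between $t$ and $L$. \emph{In Sections~\ref{sec:frames}, \ref{sec:seal}, and~\ref{sec:detach}, the graph $G$ has no medium hole.}

Consider a triple $\fr=(F,R,Y)$ consisting of a subgraph $F$ of $G$, a set $R\subseteq V(G)$ of \emph{guards}, and a set $Y\subseteq V(F)$ of \emph{seals}. Let $G_\fr$ be the subgraph of $G$ induced by $V(F)\cup(V(G)\setminus N[R])$. Ears are always taken in $G_\fr$, so a guard is never an end of an ear of $F$. A \emph{branch vertex} is a vertex of degree $3$ in $F$, and a \emph{chord} is an edge of $G[V(F)]$ that is not in $F$. Let $\Ball(x)$ be the set of vertices at $F$-distance at most $c$ from $x$.

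\begin{definition}[frame]
The triple $\fr$ is a \emph{frame} if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item $F$ is connected, all its degrees are $2$ or $3$, and all its cycles are longer than $L$.
\item Branch vertices are pairwise at $F$-distance more than $c$, and $\Ball(x)\subseteq R$ for every branch vertex or seal $x$. The ends of each chord are at $F$-distance at most $3$ from each other and at most $2$ from a common branch vertex.
\item The span of an ear of $F$ of length at most $c$ is at most its length.
\item Every seal is at $F$-distance more than $3$ from all branch vertices and lies on no cycle of $G_\fr$ of length at most $L$.
\end{enumerate}
\end{definition}

Adding guards to a frame gives a frame. By (F2), we have $|\Ball(x)|\le4c+1$ for every $x\in V(F)$.

\begin{observation}\label{obs:local}
In every frame:
\begin{enumerate}[label=(\alph*)]
\item each vertex of $G_\fr$ has at most $6$ neighbors in $F$, pairwise at $F$-distance at most $6$;
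\item two vertices of $F$ at distance $d\le4$ in $G_\fr$ are at $F$-distance at most $3d$;
\item disjoint cycles of $F$ are anti-adjacent, and the vertex set of a cycle of $F$ of length $m\ge\tau$ contains a hole of length at least $m/5$.
\end{enumerate}
\end{observation}
\begin{proof}
Parts (a) and (b) follow from (F2), (F3), and Observation~\ref{obs:contact}. For (c), a cycle that comes within $F$-distance $2$ of a branch vertex passes through it. So no edge joins two disjoint cycles, and adjacent vertices of a cycle are at distance at most $3$ along it. Cut the cycle into subpaths with $3$ to $5$ vertices and apply Lemma~\ref{lem:ring}.
\end{proof}

An ear of $F$, or of a path in $F$, is \emph{far} if its length is at most $3D$ and its span is at least $\tau$.

\begin{lemma}\label{lem:far}
Every far ear has span more than $L/2$.
\end{lemma}
\begin{proof}
Otherwise, the path $S$ that realizes the span is a shortest path in $F$, by (F1). By Observation~\ref{obs:local}(a), the interior of the ear touches $S$ only in its first seven and last seven vertices. Let $S_0$ consist of this interior and these fourteen vertices, and cut the rest of $S$ into subpaths with $3$ to $5$ vertices. Lemma~\ref{lem:ring} gives a hole of length between $t$ and $L/2+3D$, which is medium.
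\end{proof}

\begin{lemma}\label{lem:init}
If $C$ is a shortest long hole and $R$ consists of $t$ consecutive vertices of $C$, then $(C,R,\emptyset)$ is a frame.
\end{lemma}
\begin{proof}
Only (F3) needs a proof. Let $Q$ be an ear. A shortest path between the ends of $C-R$ in $G[(C-R)\cup Q]$ forms a long hole with $R$. Hence $Q$ is at least as long as the subpath of $C-R$ between its ends.
\end{proof}

\subsection{Ear addition}

An ear $P$ of $F$ with ends $a,b$ is \emph{tight} if it is a shortest ear with these ends and $\dist_{G_\fr}(p,F)=\dist_P(p,\{a,b\})$ for every inner vertex $p$. \emph{Adding} $P$ means replacing $F$ by $F\cup P$ and then adding $\Ball(a)\cup\Ball(b)$ to $R$. This raises the cycle rank by one and costs $\Oh(1)$ guards.

\begin{lemma}\label{lem:add}
Let $P$ be a tight ear of span more than $c$ such that every cycle of $F\cup P$ through $P$ has length at least $\tau$. Then adding $P$ gives a frame.
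\end{lemma}
\begin{proof}
The graph $G_\fr$ can only shrink. The ends $a,b$ of $P$ were not guards, so they are at $F$-distance more than $c$ from all seals and old branch vertices. By (F3), $P$ is longer than $c$. The interior of $P$ is an induced path, and by (F3) its first and last vertices have all their neighbors in $F$ within $F$-distance $2$ of $a$ and $b$, respectively. This proves (F2) and (F4). The proof of Observation~\ref{obs:local}(c) uses only (F2), so every new cycle contains a long hole and is therefore longer than $L$. This proves (F1).

For (F3), let $Q$ be an ear of the new frame of length at most $c$. If both its ends are in $F$, it is an ear of $F$ and we are done. So let one end $p$ be an inner vertex of $P$. Since $p$ is not a guard, tightness gives $\dist(p,F)>c$. Thus the other end $p'$ is also an inner vertex of $P$, and no inner vertex of $Q$ has a neighbor in $F$. Replacing the $p$--$p'$ subpath of $P$ by $Q$ gives a walk containing an $a$--$b$ ear of $F$. Hence $Q$ is at least as long as this subpath.
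\end{proof}

\begin{lemma}\label{lem:tight}
A shortest far ear of $F$ is tight. For any coloring of $V(F)\setminus R$, a shortest ear of $F$ whose ends have different colors is tight.
\end{lemma}
\begin{proof}
Let $P$ be the ear, let $a,b$ be its ends, and let $Q$ be a shortest path from an inner vertex $p$ of $P$ to $F$, ending at $x$. We may assume that $p$ has no neighbor in $F$. In the first case, Lemma~\ref{lem:far} shows that $x$ is at $F$-distance at least $\tau$ from one of $a,b$. In the second case, $x$ differs in color from one of them. Say this end is $a$. The $a$--$p$ subpath of $P$ together with $Q$ contains an $a$--$x$ ear, which cannot be shorter than $P$. Thus $Q$ has length at least $\dist_P(p,b)$.
\end{proof}

\section{Robust paths}\label{sec:robust}

This section is independent of the previous one. Let $\sigma\ge1000$ be an integer and let $H$ be a graph with no hole of length between $\sigma$ and $20\sigma$. Let $\Pi=p_0\dots p_\ell$ be a path in $H$, not necessarily induced, such that
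\begin{enumerate}[label=(P\arabic*)]
\item if $\dist_H(p_i,p_j)\le4$, then $|i-j|\le12$;
\item every ear of $\Pi$ of length at most $3\sigma$ has span at most $\sigma$.
\end{enumerate}

\subsection{Definitions}

\emph{Block} $s$ consists of $p_{30s},\dots,p_{30s+29}$. A \emph{rung} is a vertex of $N(\Pi)$. A rung $u$ \emph{lies in} the block $b(u)$ that contains its first neighbor on $\Pi$. A \emph{track} is a path in $H-N[\Pi]$ with at most $\sigma$ vertices. The \emph{rungs of} a track, or of one of its vertices, are the rungs adjacent to it. A track \emph{avoids} a set if it does not touch it.

\begin{definition}[robust path]
The path $\Pi$ is \emph{robust} if the following holds for every block $s$ inside $p_{5\sigma}\dots p_{\ell-5\sigma}$, every set $X$ of at most $2000$ vertices at distance $1$ or $2$ from $\Pi$, and every set $I$ of at most $2000$ blocks. Some track avoids $X$ and has rungs $u,v$ with $b(u)<s<b(v)$ and $b(u),b(v)\notin I$.
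\end{definition}

\begin{proposition}\label{prop:robust}
If $\Pi$ is robust and $\ell\ge2\sigma$, then $H$ has a $p_{2\sigma}$--$p_\ell$ path of length at most $100\sigma$ that is anti-adjacent to $p_0\dots p_\sigma$.
\end{proposition}

If $\ell\le100\sigma$, a subpath of $\Pi$ will do. So we assume that $\Pi$ is robust and $\ell>100\sigma$.

Write $u\prec v$ if $b(u)+2\le b(v)$. By (P1), the neighbors of a rung on $\Pi$ lie among $13$ consecutive vertices. If $u\prec v$, then $u$ with these $13$ vertices is anti-adjacent to $v$ with its $13$ vertices, and $u,v$ have no common neighbor. In particular, \emph{the rungs of a single vertex lie in two consecutive blocks}. By (P2), the blocks of two rungs of one track differ by at most $\sigma/30+1$.

We will cover $\Pi$ by overlapping detours, as in the vines of~\cite{BL} and in~\cite{AHJKW,GP}. The difficulty is that a detour must not be adjacent to the rungs used by the others.

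A \emph{link} is a triple $(u,\gamma,v)$, where $\gamma$ is a track, the \emph{entry} $u$ is a rung of its first vertex, the \emph{exit} $v$ is a rung of its last vertex, and $u\prec v$.

\begin{definition}[chain]
A sequence of links $(u_i,\gamma_i,v_i)$ is a \emph{chain} if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item $u_i\prec u_{i+1}\prec v_i$ and $b(v_{i+1})\ge b(v_i)+3$.
\item For $j\ne i$, neither $u_j$ nor $v_j$ has a neighbor in $\gamma_i$, with two exceptions. The entry $u_{i+2}$ may be adjacent to the last vertex of $\gamma_i$, if that vertex does not touch $\gamma_{i+1}$. The exit $v_{i-2}$ may be adjacent to the first vertex of $\gamma_i$, if that vertex does not touch $\gamma_{i-1}$.
\end{enumerate}
An \emph{open chain} is defined in the same way, except that its last link has no exit. The track of that link is the \emph{open track}, and the other links are \emph{closed}.
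\end{definition}

To \emph{close} an open chain at a rung $v$ of the open track, we cut this track at a neighbor of $v$ and make $v$ its exit.

\subsection{Finding a chain}

\begin{lemma}\label{lem:chain}
There is a chain whose first entry has a neighbor in $p_0\dots p_{50\sigma}$, whose last exit has a neighbor in $p_{\ell-10\sigma}\dots p_\ell$, and whose tracks have no rung adjacent to $p_0\dots p_{4\sigma}$.
\end{lemma}
\begin{proof}
A track \emph{skips} $(a,a')$ if it has a rung in a block $\le a$, a rung in a block $\ge a'$, and no rung in the blocks strictly between. We construct blocks $f_0<f_1<\dots$ with $f_{k+1}\ge f_k+3$, where $f_0$ is the first block after $p_{6\sigma}$. Among the blocks $f_k-1,\dots,f_{k+1}-2$, those that are at most $f_k+4$ form the \emph{cluster} $\sC_k$, and the others form $\sJ_k$. So a cluster has at most six blocks, and $\sJ_k\ne\emptyset$ exactly when $f_{k+1}\ge f_k+7$. We maintain two properties.
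\begin{enumerate}
\item[(S)] No track skips $(f_k,f_{k+4})$.
\item[(W)] If $\sJ_k\ne\emptyset$, there is a chain $\cW_k$ whose last entry lies in a block $\le f_k$ and whose last exit lies in block $f_{k+1}$. The last vertex of its last track has rungs only in blocks $f_{k+1}$ and $f_{k+1}+1$. No other vertex of its tracks has a rung in a block $>f_k+3$.
\end{enumerate}

Call an open chain \emph{$k$-good} if all its entries and exits lie in blocks $\le f_k-3$, and all rungs of its closed tracks lie in blocks $\le f_k-2$. We allow one exception: the last closed link may have its exit in block $f_k$, and the last vertex of its track may have rungs in blocks $f_k,f_k+1$, provided that the open track avoids this vertex.

A $k$-good open chain can be closed at any rung of the open track in a block $\ge f_k+3$. For a rung $u$ in $\sC_j$, put $h(u)=\max(b(u)+2,f_j+3)$.

\begin{claim}\label{cl:enter}
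Let $\beta$ be a track whose first vertex $w$ has a rung $u$ in $\sC_j$ and whose other vertices have no rungs in blocks $\le f_j$. Suppose that a $j$-good open chain has an open track $\alpha$ avoiding $\{u,w\}$. Let $v$ be a rung of $\alpha$, but not of $\beta$, with $b(v)\ge h(u)$. Then closing the chain at $v$ and appending $(u,\beta)$ gives an open chain.
\end{claim}
\begin{claimproof}
Condition (C1) is immediate. We have $b(u)\ge f_j-1$, and all rungs of $\beta$ lie in blocks $\ge f_j-2$. So only two new adjacencies are relevant to (C2): $u$ may be adjacent to the exceptional last vertex, and $w$ to the exceptional exit. Both are allowed, since $\alpha$ avoids that last vertex and $w$.
\end{claimproof}

\begin{claim}\label{cl:good}
Once $f_0,\dots,f_k$ are defined, there is a set $X_k$ of at most $1900$ vertices at distance $1$ or $2$ from $\Pi$ with the following property. Call a block \emph{free} if it is $\le f_k-3$ and not in $\sC_{k-18}\cup\dots\cup\sC_{k-1}$. Let $\beta$ be a track avoiding $X_k$ whose first vertex has a rung in a free block and whose last vertex has a rung in a block $\ge f_k+3$. Then some final segment of $\beta$ is the open track of a $k$-good open chain.
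\end{claim}

Clusters with negative indices are empty. We apply Claim~\ref{cl:good} together with robustness at block $f_k$, forbidding the $18$ clusters and the blocks $f_k-2,\dots,f_k+2$. This gives:
\begin{enumerate}
\item[($\star_k$)] For any three vertices at distance $1$ or $2$ from $\Pi$ and any set $I$ of at most $200$ blocks, there is a $k$-good open chain whose open track avoids these vertices and ends at a vertex with a rung in a block $\ge f_k+3$ outside $I$.
\end{enumerate}

\begin{claimproof}
We use induction on $k$. For $k\le18$, take $X_k=\emptyset$ and the open chain with the single track $\beta$. Let $k>18$. Replace $\beta$ by its shortest final segment whose first vertex has a rung $u$ in a free block. Now no other vertex of $\beta$ has a rung in a free block.

\emph{Case 1: $b(u)\in\sJ_j$ for some $k-18\le j<k$.} For each $j$ in this range with $\sJ_j\neq\emptyset$, put into $X_k$ the last exit of $\cW_j$, the last vertex of its last track, and all its entries and exits in $\sC_{k-18}\cup\dots\cup\sC_{k-1}$. By (C1), a chain has at most five entries and exits in a cluster. So this adds at most $18\cdot92$ vertices.

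Append $(u,\beta)$ to $\cW_j$. By (W), condition (C1) holds and $u$ has no neighbor in the tracks of $\cW_j$. An entry or exit of $\cW_j$ outside $X_k$ lies in a free block $\le f_j+3$, and $\beta$ has no rung there. So we have an open chain, and it is $k$-good by (W).

\emph{Case 2: $b(u)\le f_{k-18}-2$.} Replace $\beta$ by its shortest final segment whose first vertex $w$ has a rung in a block $\le f_{k-13}$. Redefine $u$ to be such a rung with $b(u)$ maximum. By (S) we have $b(u)>f_{k-17}$, so the first vertex has changed. Hence $\beta$ now has no rung in a free block, and $b(u)\in\sC_j$ for some $k-17\le j\le k-13$.

Let $\cB$ be the family of all tracks that arise in this way, whether or not they avoid $X_k$, and have no final segment that is the open track of a $k$-good open chain. It suffices to find one rung that is adjacent to all members of $\cB$, and to add it to $X_k$. Assume $\cB\ne\emptyset$.

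Let $\cA$ be the family of those open tracks of $j$-good open chains, $k-17\le j\le k-13$, in which the last vertex, and no other, has a rung in a block $>f_{k-7}$. By (S), all rungs of a member of $\cA$ lie in blocks $\le f_{k-3}$. For a track $\gamma$, let $M(\gamma)$ be the set of its rungs in blocks strictly between $f_{k-12}$ and $f_{k-8}$. By (S), this set is nonempty for $\gamma\in\cA\cup\cB$. Choose $\lambda\in\cA\cup\cB$ with $|M(\lambda)|$ minimum, and in $\cB$ if possible.

Suppose that $\lambda\in\cB$, with $u,w,j$ as above, and pick $x\in M(\lambda)$. By ($\star_j$), some $j$-good open chain has an open track $\alpha$ that avoids $\{u,w,x\}$ and has a rung $v$ with $b(v)\ge h(u)$ outside $\sC_j\cup\dots\cup\sC_{k-7}$.
\begin{itemize}
\item If $\alpha$ has no rung in a block $>f_{k-7}$, then $b(v)$ is free, so $v$ is not a rung of $\lambda$.
\item Otherwise, cut $\alpha$ at the first vertex with such a rung, so that $\alpha\in\cA$. As $|M(\alpha)|\ge|M(\lambda)|$ and $x\notin M(\alpha)$, we can redefine $v$ to be a rung in $M(\alpha)\setminus M(\lambda)$. Then $b(v)>f_{k-12}\ge h(u)$.
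\end{itemize}
In both cases, Claim~\ref{cl:enter} gives an open chain with open track $\lambda$. All rungs of its closed tracks lie in blocks $\le f_{k-3}$, so it is $k$-good. This contradicts $\lambda\in\cB$.

Thus $\lambda\in\cA$, and every $\beta\in\cB$ has a rung $u'\in M(\beta)\setminus M(\lambda)$. Fix a rung $v$ of $\lambda$ in a block $>f_{k-7}$, and suppose that it is not a rung of some $\beta\in\cB$. Let $\beta'$ be a final segment of $\beta$ starting at a neighbor of $u'$. This neighbor is not the first vertex of $\beta$, so $\beta'$ has no rung in a block $\le f_{k-13}$. In the open chain of $\lambda$, all entries and exits lie in blocks $\le f_{k-13}$, and all rungs of closed tracks lie in blocks $\le f_{k-13}+1$. Closing it at $v$ and appending $(u',\beta')$ therefore gives a $k$-good open chain, a contradiction. So $v$ is the required rung.
\end{claimproof}

\emph{Extending the sequence.} Let $f_k$ be the last block defined so far, and let $g$ be maximum such that some track skips $(f_k,g)$. If $g\le f_k+8$, put $f_{k+1}=f_k+6$.

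Otherwise, let $\nu$ be a shortest track that skips $(f_k,g)$. Its first vertex $w$ has rungs only in blocks $\le f_k$; let $u$ be one with $b(u)$ maximum. Its inner vertices have no rungs. Its last vertex has rungs only in blocks $g,g+1$, including a rung $y$ in block $g$. If $k\le18$, put $f_{k+1}=g$ and let $\cW_k$ be the single link $(u,\nu,y)$. If $k>18$, then $b(u)>f_{k-4}$ by (S), and there are two cases.

If $b(u)\in\sJ_j$ for some $j<k$, put $f_{k+1}=g$ and obtain $\cW_k$ by appending $(u,\nu,y)$ to $\cW_j$. This is a chain by (W), because $\nu$ has rungs only in blocks $b(u)-1,b(u),g,g+1$.

Otherwise $b(u)\in\sC_j$ for some $j\le k$, where the blocks $f_k-1,f_k$ count as part of $\sC_k$. Note that $h(u)\le f_k+3$. By ($\star_j$), some $j$-good open chain has an open track that avoids $\{u,w\}$ and has a rung in a block $\ge h(u)$. Cut this track at the first vertex with such a rung, and let $v$ be such a rung of that vertex with $e=b(v)$ minimum. Closing at $v$ gives a chain $\cW$. If $e\le g-3$, then $v$ is not a rung of $\nu$, and by Claim~\ref{cl:enter} we can append $(u,\nu,y)$ to $\cW$, obtaining a chain $\cW'$. We put
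\begin{itemize}
\item $f_{k+1}=e$ and $\cW_k=\cW$, if $e\ge g-2$;
\item $f_{k+1}=g$ and $\cW_k=\cW'$, if $e\le f_k+2$;
\item $f_{k+1}=e$, $f_{k+2}=g$, $\cW_k=\cW$, and $\cW_{k+1}=\cW'$, if $f_k+3\le e\le g-3$.
\end{itemize}
Property (W) holds in every case: in $\cW$, only the last vertex of the last track has rungs in blocks $\ge f_k+3$, and its rungs lie in blocks $\le e+1$. Each step defines at most two blocks, the last of which is at least $g-2$. So for each $i$, a step starts at $f_i$ or $f_{i+1}$, and its value of $g$ is at most $f_{i+3}+2<f_{i+4}$. This proves (S).

Each step advances by at most $2\sigma$ vertices of $\Pi$. We stop as soon as block $f_k$ reaches $p_{\ell-10\sigma}$, so robustness applies at all the blocks $f_i$. We then close an open chain given by ($\star_k$). Its first entry, like that of every chain we built, lies in a block $\le f_{18}$, hence before $p_{50\sigma}$. Each of its tracks is part of a track with a rung in a block $\ge f_0$, so it has no rung adjacent to $p_0\dots p_{4\sigma}$.
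\end{proof}

\subsection{Proof of Proposition~\ref{prop:robust}}

Take a chain $(u_i,\gamma_i,v_i)_{i=1}^s$ as in Lemma~\ref{lem:chain} with the fewest links and, subject to this, the fewest vertices. Then each $\Lambda_i=u_i\gamma_iv_i$ is an induced path.

If $u\prec v$, then any induced $u$--$v$ path with at most $2\sigma$ inner vertices, all in $H-N[\Pi]$, closes through $\Pi$ to a hole. By (P2) this hole has length at most $4\sigma$, and hence less than $\sigma$. In particular, each $\Lambda_i$ is shorter than $\sigma$.

\emph{We never have $u_{i+2}\prec v_i$.} Otherwise the exceptions in (C2) cannot occur between links $i$ and $i+2$, and we could drop link $i+1$. Thus $b(u_{i+3})\ge b(v_{i+1})-1\ge b(v_i)+2$. Together with (C1), this shows that in the sequence
\begin{equation}\label{eq:order}
\{u_1\},\ \{u_2\},\ \{v_1,u_3\},\ \{v_2,u_4\},\ \dots,\ \{v_{s-1}\},\ \{v_s\}
\end{equation}
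every member of a set precedes, in the order $\prec$, every member of each later set.

\emph{The tracks are pairwise anti-adjacent.} Suppose that $\gamma_i$ touches $\gamma_j$ with $i<j$. If $j=i+1$, discard the last vertex of $\gamma_i$ if it is adjacent to $u_{i+2}$, and the first vertex of $\gamma_j$ if it is adjacent to $v_{i-1}$. By (C2), what remains of $\gamma_i\cup\gamma_j$ is still connected. Let $\gamma$ be a shortest path in it from the first vertex of $\gamma_i$ to the last vertex of $\gamma_j$. Then $u_i\gamma v_j$ is an induced path, so it is shorter than $\sigma$ and $\gamma$ is a track.

Replace links $i,\dots,j$ by $(u_i,\gamma,v_j)$. Among the other remaining entries and exits, only $v_{i-2}$ and $u_{j+2}$ can have a neighbor in $\gamma$, namely its first and last vertex, and (C2) still allows this. We obtain a chain with fewer links, a contradiction.

For rungs $u,v$, let $\Pi(u,v)$ be the minimal subpath of $\Pi$ containing their neighbors. The \emph{odd side} is the union of the paths $\Lambda_i$ and $\Pi(v_i,u_{i+2})$ over odd $i$, and the \emph{even side} is defined likewise. Both sides are connected. They are anti-adjacent by (C2), by \eqref{eq:order}, and by the previous paragraphs. Let $d_i$ be the distance from the first entry of a side to its exit $v_i$, measured in the part of this side that ends with $\Lambda_i$. Then $d_1,d_2<\sigma$. Also $d_{i+2}\le d_i+3\sigma$, because $v_i$ and $u_{i+2}$ lie between $u_{i+1}$ and $v_{i+1}$.

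Suppose that $d_i\ge\sigma$, with $i$ minimum, and take paths realizing $d_{i-1}$ and $d_i$. By \eqref{eq:order}, the sets $\Pi(u_1,u_2)$ and $\Pi(v_{i-1},v_i)$ are anti-adjacent to each other and touch these two paths only at their ends. They close the two paths into a hole of length between $\sigma$ and $20\sigma$, a contradiction.

Hence $d_s<\sigma$. Extending a path realizing $d_s$ along $\Pi$ to $p_{2\sigma}$ and $p_\ell$ gives a walk of length at most $100\sigma$ that is anti-adjacent to $p_0\dots p_\sigma$. \qed

\section{Sealing paths of a frame}\label{sec:seal}

Let $\fr=(F,R,Y)$ be a frame. A path in $F-Y$ is \emph{sealable} if we can obtain a frame by adding one of its vertices to $Y$ and at most $5c$ vertices to $R$. Such vertices can be found in polynomial time by brute force. A path in $F$ is \emph{taut} if none of its subpaths has a far ear.

\begin{observation}\label{obs:taut}
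Let $\Pi$ be a taut path. If $w,w'$ are consecutive contacts with $\Pi$ of a walk of length at most $D$ in $G_\fr$, then $\pi(w),\pi(w')$ are at distance at most $\tau+1$ along $\Pi$. Moreover, $\Pi$ satisfies \textup{(P1)} in $G_\fr$.
\end{observation}
\begin{proof}
An edge $p_ip_j$ with $j-i>\tau+1$ would give the far ear $p_ip_jp_{j-1}$ of $p_i\dots p_{j-1}$. So the first statement follows from Observation~\ref{obs:contact}. Two vertices of $\Pi$ at distance at most $4$ are thus at distance at most $5\tau$ along $\Pi$. By (F1) this is their $F$-distance, which is at most $12$ by Observation~\ref{obs:local}(b).
\end{proof}

\begin{lemma}\label{lem:unsealable}
Let $\Pi=p_0\dots p_\ell$, with $\ell\ge4\tau$, be a taut path in $F-Y$ that is not sealable. Then $G_\fr$ has a $p_{4\tau}$--$p_\ell$ path of length at most $D/8$ that is anti-adjacent to $p_0\dots p_\tau$.
\end{lemma}
\begin{proof}
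We apply Proposition~\ref{prop:robust} with $\sigma=2\tau$. Guards cannot remove the paths of $F$ that branch off $\Pi$, so we first modify the graph.

Consider a branch vertex $a=p_i$ with $c\le i\le\ell-c$. The set $K_a$ of vertices within $F$-distance $c/4$ of $a$ consists of three legs. Two of them lie on $\Pi$. The third is disjoint from $\Pi-a$, by Observation~\ref{obs:taut} and (F1). Let $s_a$ be the vertex of the third leg at distance $4$ from $a$. Delete the three vertices between $a$ and $s_a$, and join $s_a$ to every vertex of $K_a\cap\Pi$ by a new path of length $4$, called a \emph{spoke}. Let $H$ be obtained from $G_\fr$ by doing this for all such $a$.

\emph{The assumptions of Section~\ref{sec:robust}.} The set $K_a$ and its replacement are both connected and have at most $3c$ vertices. Both are attached to the rest of the graph by the same three edges, whose outer ends have degree $2$. So a hole of $H$ longer than $3c$ passes through each replacement at most once, and it can be rerouted to a hole of $G_\fr$ whose length differs by a factor of at most $3c$. Hence $H$ has no hole of length between $\sigma$ and $20\sigma$.

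Property (P1) is inherited, since a path of length at most $4$ between vertices of $\Pi$ uses no spoke. An ear of $\Pi$ in $H$ either consists of two spokes, or becomes an ear in $G_\fr$ when we replace its spokes by parts of third legs. This moves each end by at most $c/2$, so (P2) follows from tautness.

\emph{Robustness.} Let $s,X,I$ be as in the definition. Choose a vertex $y$ in block $s$ at $F$-distance more than $3$ from all branch vertices. Add to $R$ the set $\Ball(y)$, the set $X\cap V(G_\fr)$, and the vertices of the blocks in $I$. These are at most $5c$ vertices, and afterwards $y$ has exactly two neighbors.

Since $\Pi$ is not sealable, $y$ still lies on a cycle of length at most $L$. A shortest such cycle is a hole, so it is shorter than $t$. Follow it from one neighbor of $y$ to the other without passing through $y$. No edge joins vertices of $\Pi$ on opposite sides of $y$, by (P1), (F1), and (F2). So Observation~\ref{obs:contact} gives an ear $P$ of $\Pi$, of length at most $t+2$, whose ends lie on opposite sides of $y$. By tautness, both ends are within distance $\tau$ of $y$ along $\Pi$.

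Let $q$ be the inner vertex of $P$ next to one of its ends. If $q\notin V(F)$, then its neighbors are not guards. So $q$ is a rung in a block outside $I\cup\{s\}$, on the same side of $y$ as this end.

If $q\in V(F)$, then by (F2) it lies on the third leg of a branch vertex $a$ on this side of $y$, and $P$ follows this leg to $s_a$. Replace this part of $P$ by a spoke with no inner vertex in $X$, attached in a block outside $I$, and at least $60$ vertices further from $y$ than $a$. There are at least $c/4-60$ candidates and at most $62000$ of them are excluded.

After treating both ends, we have an ear in $H$ whose two rungs are as required, and the vertices between them form a track. It remains to check that this track avoids $X$. For its spoke vertices this holds by the choice of the spokes, and for its other vertices outside $F$ it holds because $X\cap V(G_\fr)$ is guarded. Suppose that a vertex $x\in V(F)$ of the track touches $X$. Then $x$ is within distance $3$ of some $p_i$, both in $H$ and in $G_\fr$. Apply Observation~\ref{obs:taut} to the walk from $p_i$ to $x$ and then along $P$. It shows that $p_i$ is within $6\tau$ of $y$ along $\Pi$, and so at least $3\tau$ from the ends of $\Pi$. By Observation~\ref{obs:local}(b), $x$ lies on the third leg of one of the sets $K_a$. But in $H$ such vertices are at distance at least $4$ from $\Pi$, a contradiction.

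Now take the path given by Proposition~\ref{prop:robust} and replace each of its spokes by a path in the corresponding set $K_a$. The resulting walk has length at most $100c\sigma\le D/8$, and it has no neighbor $p_i$ with $i\le\sigma-c$.
\end{proof}

\begin{lemma}\label{lem:seal}
Every cycle of $F-Y$ contains a sealable path. Every path in $F-Y$ whose ends are at distance more than $D/4$ in $G_\fr$ is sealable.
\end{lemma}
\begin{proof}
We first show that a path in $F-Y$ that is not taut is sealable. Let $p_0\dots p_\ell$ be a minimal subpath with a far ear $Q$. Then $Q$ joins $p_0$ to $p_\ell$, all proper subpaths are taut, and $\ell>L/2$ by Lemma~\ref{lem:far}. The interior of $Q$ has no neighbor in $\Pi'=p_\tau\dots p_{\ell-\tau}$, as this would give a far ear of a proper subpath.

Suppose that $\Pi'$ is not sealable. Lemma~\ref{lem:unsealable} gives a $p_{5\tau}$--$p_{\ell-\tau}$ path $Z$ of length at most $D/8$ that is anti-adjacent to $p_\tau\dots p_{2\tau}$. Let $S_0$ be the union of $Z$, $Q$, and the subpaths $p_0\dots p_\tau$, $p_{2\tau}\dots p_{5\tau}$, and $p_{\ell-\tau}\dots p_\ell$. Cut $p_{\tau+1}\dots p_{2\tau-1}$ into subpaths with $12$ to $23$ vertices. By Observation~\ref{obs:taut}, these subpaths and $S_0$ satisfy the assumptions of Lemma~\ref{lem:ring}. The resulting hole has length between $\tau/25$ and $4D$, so it is medium, a contradiction.

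A cycle of $F-Y$ with one vertex deleted has a far ear of length $2$, which proves the first statement. If a path in $F-Y$ is not sealable, then it is taut, and by Lemma~\ref{lem:unsealable} its ends are at distance at most $4\tau+D/8\le D/4$.
\end{proof}

\section{Detaching long holes from a frame}\label{sec:detach}

For a frame $\fr=(F,R,Y)$, put $T=F-Y$ and $\Gamma=G_\fr-Y$. The frame is \emph{reduced} if $F$ has no far ear and $T$ is a forest.

Let $X\subseteq V(\Gamma)$. The pairs of vertices of $T-N[X]$ at distance at most $D$ in $\Gamma-N[X]$ generate an equivalence relation, whose classes we call \emph{$X$-classes}. If $X\subseteq X'$, then every $X'$-class is contained in an $X$-class. Put $\theta=50(t+1)$.

\subsection{No class stays big}

The next lemma is a version of the Gy\'arf\'as path argument~\cite{Gya}. We use a sliding window, as is done for graphs without long holes in~\cite{CPPT}, and an abstract notion of being big, as in~\cite{CMPRR}.

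\begin{lemma}\label{lem:nobig}
Let $\fr$ be reduced. It is impossible to choose an $X$-class $\BIG(X)$ for every $X\subseteq V(\Gamma)$ with $|X|\le\theta$ so that $X\subseteq X'$ implies $\BIG(X')\subseteq\BIG(X)$.
\end{lemma}
\begin{proof}
We work in $\Gamma$, and contacts are with $T$. If $w,w'$ are consecutive contacts of a walk, at most $3D-2$ steps apart, then
\begin{equation}\label{eq:near}
\dist_T(\pi(w),\pi(w'))<\tau .
\end{equation}
Indeed, the $F$-distance is less than $\tau$ because there is no far ear. A shortest path in $F$ contains no seal, since it is trivial, or an edge of $T$, or closes a cycle of length at most $L$ with the chord or ear given by Observation~\ref{obs:contact}.

\begin{claim}\label{cl:short}
Let $Q$ be a connected set with $|Q|\le7t$, and let $X=Q\cup(N(Q)\cap V(T))$. Let $w,w'$ be vertices within distance $6$ of $Q$ that are both within distance $D$ of the same $X$-class in $\Gamma-N[X]$. Then some $w$--$w'$ path of length at most $3D$ is anti-adjacent to $Q$.
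\end{claim}
\begin{claimproof}
Let $\Gamma^+$ be the subgraph induced by $T-X$ and $\Gamma-N[X]$. It is anti-adjacent to $Q$. A \emph{piece} is a component of $T-X$, and a \emph{port} is a vertex of a piece that is joined to $X$ by an edge of $T$.

First, \emph{two ports at distance at most $2D$ in $\Gamma^+$ are at distance at most $\tau$ there.} Let $Z$ be a shortest path between them, and let $x,y\in X$ be their neighbors in $T$. Both $x$ and $y$ have neighbors in $Q$. Their neighbors in $\Gamma^+$ belong to $T$, so they have at most $12$ neighbors on $Z$. If $Z$ is longer than $12t$, it has a subpath of length at least $t$ in which the ends, and no other vertices, have neighbors in $\{x,y\}$. Closing this subpath through $Q\cup\{x,y\}$ gives a medium hole. It follows that being at distance at most $\tau$ in $\Gamma^+$ is an equivalence relation on the ports.

Second, \emph{all ports of one piece are equivalent.} Take two of them, with neighbors $x,y\in X$ in $T$. By \eqref{eq:near}, applied to an $x$--$y$ walk through $Q$, there is a sequence of vertices of $X\cap V(T)$ from $x$ to $y$ with steps shorter than $\tau$ in $T$. Map each term to the nearest vertex of the piece in the forest $T$. This yields a sequence of ports, from the first port to the second, with steps shorter than $\tau$ inside the piece.

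Now take a $w$--$w'$ walk in $\Gamma-N[X]$ made of paths of length at most $D$ that meet in the given class. Let $x_1,\dots,x_m\in V(T)\setminus X$ be the images of its contacts under $\pi$. Consecutive terms are at distance at most $D+2$ in $\Gamma^+$ and less than $\tau$ in $T$. If they lie in different pieces, then each is within distance $\tau$ of a port of its own piece, and these two ports are equivalent. So the ports of the pieces containing $x_1$ and $x_m$ are all equivalent.

Suppose that $X$ meets $T$. Walk from the first contact back to $w$, then to $Q$, and then inside $Q$ until a contact is reached. This walk has at most $8$ contacts, so by \eqref{eq:near} the vertex $x_1$ is within distance $8\tau$ of a port of its piece. The same holds for $x_m$, and so $\dist_{\Gamma^+}(x_1,x_m)\le17\tau$.

If $X$ misses $T$, then $T\subseteq\Gamma^+$ and $Q$ contains no contact. The walk from the first contact through $w$, $Q$, and $w'$ to the last contact has at most $14$ contacts, which gives the same bound. In both cases $\dist_{\Gamma^+}(w,w')\le2(D+1)+17\tau\le3D$.
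\end{claimproof}

Suppose that $\BIG$ exists. For a vertex $v$, let $[v]=\{v\}\cup(N(v)\cap V(T))$ and $X_v=[v]\cup(N([v])\cap V(T))$. Then $|[v]|\le7$ and $|X_v|\le49$. Moreover, $w\in N[X_v]$ if and only if $[w]$ touches $[v]$.

For a sequence $v_1,v_2,\dots$, let $X_{i,j}=X_{v_i}\cup\dots\cup X_{v_j}$. Let $\Omega_{i,j}$ be the set of vertices within distance $D$ of $\BIG(X_{i,j})$ in $\Gamma-N[X_{i,j}]$. Call $v_1,\dots,v_{m+1}$ \emph{promising} if $[v_i]$ touches $[v_j]$ exactly when $|i-j|\le1$, and $v_{m+1}$ has a neighbor in $\Omega_{1,m}$.

The class $\BIG(\emptyset)$ has at least two vertices, since it contains $\BIG(\{x\})$ for each of its members $x$. So there is a promising sequence with $m=0$. A promising sequence with $m\le t$ can be extended as follows. Walk in $\Gamma-N[X_{1,m}]$ from the neighbor of $v_{m+1}$ to $\BIG(X_{1,m+1})$, along paths of length at most $D$ that end in $\BIG(X_{1,m})$. Let $v_{m+2}$ be the last vertex of this walk in $N[X_{v_{m+1}}]$. Its successor lies in $\Omega_{1,m+1}$, so the longer sequence is promising.

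Choose a promising sequence $v_1,\dots,v_{t+1}$ with $|\Omega_{1,t}|$ minimum, and extend it by $v_{t+2}$. We have $\Omega_{1,t+1}\subsetneq\Omega_{1,t}$, because the neighbor of $v_{t+1}$ is lost. The sequence $v_2,\dots,v_{t+2}$ is promising too, so minimality gives $\Omega_{2,t+1}\ne\Omega_{1,t+1}$. Hence $\Omega_{2,t+1}$ contains a vertex $w\in N[X_{v_1}]$: otherwise deleting $N[X_{v_1}]$ would change neither $\BIG(X_{2,t+1})$ nor $\Omega_{2,t+1}$.

Let $w'\in\Omega_{2,t+1}$ be a neighbor of $v_{t+2}$. Claim~\ref{cl:short}, applied to $Q=[v_2]\cup\dots\cup[v_{t+1}]$, gives a $w$--$w'$ path $Z$ of length at most $3D$ that is anti-adjacent to $Q$. The set $[w]$ is also anti-adjacent to $Q$. So Lemma~\ref{lem:ring} applies to
\[ [v_1]\cup[w]\cup Z\cup[v_{t+2}],\quad [v_2],\quad\dots,\quad[v_{t+1}] \]
and gives a medium hole, a contradiction.
\end{proof}

\subsection{From classes to components}

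\begin{lemma}\label{lem:trial}
Given a frame $\fr=(F,R,Y)$ and $X\subseteq V(\Gamma)$ with $|X|\le\theta$, one can find in polynomial time either
\begin{enumerate}[label=(\alph*)]
\item a frame obtained from $\fr$ by adding $t$ ears, at most $t$ seals, and $\Oh(t)$ guards, or
\item a set $X^*$ of size $\Oh(t)$ such that, for each component of $G-N[R\cup X^*]$, the vertices of $F$ that it touches all lie in one $X$-class.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the vertices of $F$ \emph{old}, and those in $Y\cup(N[X]\cap V(F))$ \emph{closed}. The $X$-classes, below just \emph{classes}, partition the old vertices that are not closed. Add to the guards the set $X$ and the sets $\Ball(x)$ for $x\in N[X]\cap V(F)$. These are $\Oh(t)$ vertices.

We now modify the frame. Let $\fr'=(F',R',Y')$ be the current one, and let $F^\circ$ be $F'$ without its seals and closed vertices. At all times, every neighbor of a closed vertex in $G_{\fr'}$ is old, and $G_{\fr'}$ without the closed vertices is a subgraph of $\Gamma-N[X]$. In $\Gamma-N[X]$, distinct classes are at distance more than $D$. We repeat two steps until $t$ ears have been added.

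\emph{Step 1: while $F^\circ$ has a path between two classes, seal it.} Measure distances in $\Gamma-N[X]$. Such a path has a subpath $\Pi$ whose vertices are all at distance more than $D/4$ from all classes, and whose ends are within distance $D/4+1$ of two different classes. A path of length at most $D/4$ in $G_{\fr'}$ that starts on $\Pi$ contains no old vertex, so it lies in $\Gamma-N[X]$. If it joined the ends of $\Pi$, two classes would be at distance at most $3D/4+2$. Hence $\Pi$ is sealable by Lemma~\ref{lem:seal}, and we seal it.

To count these seals, delete them from $F'$ and identify all old vertices, keeping parallel edges. Each ear raises the cycle rank of this multigraph by at most one, and each new seal lowers it. So there are no more new seals than ears.

\emph{Step 2: add an ear.} Color each vertex of $F^\circ$ by the class that its component in $F^\circ$ meets, or by $0$ if there is none. If no ear of $F'$ has ends of different colors, stop. Otherwise add a shortest such ear $P$, which is tight by Lemma~\ref{lem:tight}.

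We check the assumptions of Lemma~\ref{lem:add}. Every path of $F'$ between the ends of $P$ contains a seal or a closed vertex, whose ball is guarded. So the span of $P$ exceeds $c$. A cycle of $F'\cup P$ through $P$ that contains a seal is longer than $L$. In any other such cycle, consider the maximal subpath that contains $P$ and no closed vertex. Its ends are old and have the colors of the ends of $P$. Thus it joins two different classes and is longer than $D$.

If $t$ ears get added, we have outcome (a). Otherwise let $X^*$ be the set of new guards, and consider a component of $G-N[R\cup X^*]$. The vertices of $F'$ that it touches are not guards, so they lie in $F^\circ$ and are not ends of chords. Since no ear joins different colors, Observation~\ref{obs:contact} shows that they all have the same color. This is outcome (b).
\end{proof}

Call a frame \emph{saturated} if it is reduced and the procedure of Lemma~\ref{lem:trial} returns outcome (b) for every $X\subseteq V(\Gamma)$ with $|X|\le\theta$.

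\begin{lemma}\label{lem:saturated}
If $G$ has a long hole, then one can find in time $|V(G)|^{\Oh(t)}$ a saturated frame $(F,R,Y)$ with $|R|=\Oh(t+\rho)$, where $\rho$ is the cycle rank of $F$.
\end{lemma}
\begin{proof}
A shortest long hole can be found by guessing $t$ consecutive vertices and completing them with a shortest path, as in~\cite{CMPRR}. Start from the frame of Lemma~\ref{lem:init}. As long as possible, do one of the following:
\begin{itemize}
\item add a shortest far ear (Lemmas~\ref{lem:far}, \ref{lem:add}, and~\ref{lem:tight});
\item put a seal on a cycle of $F-Y$ (Lemma~\ref{lem:seal});
\item pass to a frame given by outcome (a) of Lemma~\ref{lem:trial}.
\end{itemize}
The first and third operations use $\Oh(1)$ guards per ear. The second uses $\Oh(1)$ guards and lowers the cycle rank of $F-Y$. This rank starts at one and grows by at most one per ear, so the second operation is performed at most $\rho$ times.
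\end{proof}

\begin{lemma}\label{lem:detach}
Let $(F,R,Y)$ be saturated, and let $K$ be an induced subgraph of $G-N[R]$. In time $|V(G)|^{\Oh(t)}$ one can find a set $S\subseteq V(G)$ of size $\Oh(t)$ such that one of the following holds:
\begin{itemize}
\item $K-N[S]$ has no long hole;
\item at least two components of $K-N[S]$ contain a long hole;
\item exactly one component of $K-N[S]$ contains a long hole, and it is anti-adjacent to $F$.
\end{itemize}
\end{lemma}
\begin{proof}
Try $S=X_1^*\cup X_2^*$ for all $X_1\subseteq X_2\subseteq V(\Gamma)$ with $|X_2|\le\theta$. Suppose that all these sets fail. Then for each of them exactly one component $K_S$ of $K-N[S]$ contains a long hole, and $K_S$ touches $F$. Let $\BIG(X)$ be the unique $X$-class touched by $K_{X^*}$.

For $X_1\subseteq X_2$, the component $K_{X_1^*\cup X_2^*}$ is contained in both $K_{X_1^*}$ and $K_{X_2^*}$. A vertex of $F$ that it touches therefore belongs to both $\BIG(X_1)$ and $\BIG(X_2)$. Hence $\BIG(X_2)\subseteq\BIG(X_1)$, contradicting Lemma~\ref{lem:nobig}.
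\end{proof}

\section{Algorithmic induced \EP{} property for long holes}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi(0)=0$ and $\varphi(k)=t(2k-1)+k\log k$ for $k\ge1$. If $k_1,\dots,k_p\ge1$ have sum $k$, then
\begin{equation}\label{eq:gain}
\varphi(k)-\sum_{i=1}^p\varphi(k_i)=t(p-1)+\sum_{i=1}^pk_i\log\frac{k}{k_i}\ \ge\ t(p-1)+p\log p,
\end{equation}
because the last sum is nondecreasing in each $k_i$. In particular, $\varphi$ is superadditive. We give a recursive algorithm that guarantees $|X|\le\mu\,\varphi(k)$ for a sufficiently large absolute constant $\mu$.

If $G$ has no long hole, return $k=0$ and $X=\emptyset$. If $G$ has a medium hole $C$, recurse on $G-N[C]$, add $C$ to the packing, and add $V(C)$ to $X$. This costs at most $L=\Oh(t)$ vertices, and $\varphi$ grows by at least $t$.

Otherwise, compute a saturated frame $(F,R,Y)$ by Lemma~\ref{lem:saturated}. The graph $F$ has $2(\rho-1)$ branch vertices. By Theorem~\ref{thm:sim} and Observation~\ref{obs:local}(c), we find $q\ge1$ pairwise anti-adjacent long holes in $G[V(F)]$, where $\rho=\Oh(q\log 2q)$.

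Let $X_0=R$, and let $\mathcal K$ be the family of components of $G-N[R]$ that contain a long hole. Call all its members \emph{active}. While $|\mathcal K|\le q$ and some $K\in\mathcal K$ is active, apply Lemma~\ref{lem:detach} to $K$ and add the resulting set $S$ to $X_0$. According to the outcome:
\begin{itemize}
\item keep $K$ and mark it \emph{cleared};
\item replace $K$ by the components of $K-N[S]$ that contain a long hole, all of them active;
\item replace $K$ by the unique such component and mark it \emph{detached}.
\end{itemize}
At most $q$ rounds increase $|\mathcal K|$, and at most $q$ rounds mark a member. Thus $|X_0|=\Oh(tq+q\log q)$.

Let $\mathcal K=\{K_1,\dots,K_p\}$ be the final family. Its members are pairwise anti-adjacent and each contains a long hole. Every long hole of $G-N[X_0]$ lies in a member that is not cleared. Recurse on each such member $K_i$, obtaining $k_i\ge1$ holes and a set $X_i$. For a cleared member, take one of its long holes and put $k_i=1$ and $X_i=\emptyset$. Return $X=X_0\cup X_1\cup\dots\cup X_p$. Then $G-N[X]$ has no long hole.

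If $p>q$, return the union of the $p$ packings. By \eqref{eq:gain}, its size $k$ satisfies $\varphi(k)-\sum_i\varphi(k_i)\ge tq+q\log q$.

If $p\le q$, then every member is cleared or detached. Return the packings of the detached members together with the $q$ holes in $F$. By superadditivity, $\varphi(k)$ exceeds the sum of $\varphi(k_i)$ over the detached members by at least $\varphi(q)\ge tq+q\log q$.

In both cases the surplus, multiplied by $\mu$, pays for $X_0$. The recursive calls are made on disjoint proper subgraphs, so there are $\Oh(|V(G)|)$ calls in total. Each takes time $|V(G)|^{\Oh(t)}$.
\end{proof}

\section{Long cycles, separators, and two anti-adjacent paths}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
As long as there is a cycle of length between $t$ and $2t$, put it into the packing, add its vertices to $X$, and delete its closed neighborhood. In any induced subgraph of the remaining graph, a shortest cycle of length at least $t$ is longer than $2t$. It is a hole, since a chord would give a shorter cycle of length at least $t$. So it suffices to apply Theorem~\ref{thm:main} to the remaining graph.
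\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
By Theorem~\ref{thm:main}, deleting $\Oh(tk+k\log k)$ closed neighborhoods leaves a graph with no hole of length at least $t$. Every such vertex-weighted graph has a balanced separator that is the union of $\Oh(t)$ closed neighborhoods~\cite{CPPT,CMPRR}. Take the union of the two sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:menger}]
Suppose that neither outcome holds. Take copies $G_1,\dots,G_n$ of $G$. Join every vertex of the copy of $B$ in $G_i$ to every vertex of the copy of $A$ in $G_{i+1}$ by $10^6$ new paths of length $4$. Call the resulting graph $H$. Let $m$ be the number of vertices in one copy together with the paths leading to the next, and put $\sigma=10m$ and $n=200\sigma$.

No hole or induced path of $H$ crosses a copy twice, as this would give two anti-adjacent $A$--$B$ paths. So every hole has at most $2m$ vertices. Let $\Pi=p_0\dots p_\ell$ be a shortest $G_1$--$G_n$ path. It satisfies (P1). It also satisfies (P2), because an ear of span more than $\sigma$ would close to a hole that is too long.

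We check that $\Pi$ is robust. Given $s,X,I$, let $X'$ consist of $X$ and the vertices of the blocks in $I\cup\{s\}$, so that $|X'|\le10^5$. Within each copy, $N[X']$ is covered by the closed neighborhoods of at most $|X'|$ vertices of that copy. So each copy has an $A$--$B$ path outside $N[X']$, and these paths can be joined into a path $P$ in $H-N[X']$.

The paths $P$ and $\Pi$ touch in $G_2$ and in $G_{n-1}$. Since $\Pi$ crosses no copy twice, this happens among its first $3m$ and its last $3m$ vertices, respectively. Hence two consecutive contacts of $P$ with $\Pi$ give an ear whose ends lie on opposite sides of block $s$. A shortest path between its two rungs, within the interior of the ear, is part of a hole. So its inner vertices form a track, which is as required.

Proposition~\ref{prop:robust} now gives $\ell-2\sigma=\dist(p_{2\sigma},p_\ell)\le100\sigma$, whereas $\ell\ge n-1$. This is a contradiction.
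\end{proof}

\section{Conclusion and further work}

Theorem~\ref{thm:main} settles the order of the induced \EP{} function for long holes. It does not improve the bound $\Oh(tk\log k)$ of~\cite{CMPRR} for long thetas and long three-path-configurations, and the gap there remains open. The first obstacle is Section~\ref{sec:robust}: two anti-adjacent paths suffice to build a long hole, while a long theta seems to need three. Does Theorem~\ref{thm:menger} hold for three paths?

It is also natural to ask whether $\Oh(tk+k\log k)$ balls suffice in the theorem of~\cite{CDJ} on far-apart long cycles, with a radius independent of $t$.

\end{document}
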